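\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\W{\mathcal W}
\newcommand\E{\mathcal E}
\newcommand\Lie{\mathcal L}
\newcommand\F{\mathbf F}
\newcommand\R{\mathbf R}
\newcommand\hook{\mathbin{\lrcorner}}
\newcommand\lab[1]{\textbf{[#1]}}

\title{Superposition Formulas and\\ the Converse to the Method of Darboux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we determine which exterior differential systems admit a superposition formula. Building on work of Vessiot \cite{Ve}, Anderson, Fels and Vassiliou \cite{AFV} found a sufficient condition. They proved that a decomposable, Darboux integrable system with Pfaffian singular systems is locally the quotient of a direct sum $\W_1+\W_2$ by the diagonal action of a Lie group. Its solutions are then obtained by superposing solutions of $\W_1$ and $\W_2$. We extend this theorem and prove its converse. Specifically, we
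\begin{itemize}
\item[\lab{i}] show that a system whose general solution is given by a superposition formula is equivalent to a Darboux integrable system, without assuming that it is decomposable or that any group is present;
\item[\lab{ii}] obtain the quotient representation for any number of summands, with no Pfaffian hypothesis, and show that it is universal;
\item[\lab{iii}] give the sharp bound on the number of prolongations needed in the decomposable case; and
\item[\lab{iv}] deduce that B\"acklund transformations preserve Darboux integrability, up to prolongation.
\end{itemize}

The following definition extends that of \cite{AFV}, where $r=2$.

\begin{Definition}\label{dec}
A differential system $\I$ on $M$ is \textbf{decomposable}, with characteristic distributions $H_1,\dots,H_r$, if the annihilator of its 1-forms is $H=H_1\oplus\dots\oplus H_r$, and $\I$ is generated algebraically by these 1-forms and by forms of degree at least two, each of which restricts on $H$ to an element of one of the algebras $\Lambda(H_i^*)$.

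An \textbf{invariant of kind $i$} is a local function annihilated by every $H_j$ with $j\ne i$. The system has \textbf{enough invariants} if, for each $i$, the differentials of the invariants of kind $i$ span $H_i^*$. It is \textbf{Darboux integrable} if, in addition, $H$ is bracket generating.
\end{Definition}

As usual, $\I$ and the distributions generated under brackets by sums of the $H_i$ are taken to have constant rank.

To speak of a general solution we must say which integral manifolds are meant. A \textbf{regular system} of dimension $n$ is a differential system together with a connected manifold $M^1$ of $n$-dimensional integral elements, called admissible, which satisfies the two conditions of Section 2.1. Every involutive system, with a connected open set of its ordinary integral elements, is regular. A \textbf{solution} is an integral manifold with admissible tangent planes. The prolongations are denoted by $\I^{(k)}$ on $M^k$, and $M^\infty$ is their limit.

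A regular decomposable system has \textbf{type} $(n_1,\dots,n_r)$ if its admissible elements are the sums $E_1\oplus\dots\oplus E_r$, where each $E_i$ runs independently through a fibred manifold of $n_i$-planes in $H_i$. The basic example is the direct sum $\W_1+\dots+\W_r$ of regular systems of dimensions $n_i$ on a product $M_1\times\dots\times M_r$. It has enough invariants, namely the coordinates on the factors.

\begin{Definition}
A \textbf{morphism} between regular systems $\J$ on $N$ and $\I$ on $M$ is a map $p\colon N\to M$ which carries admissible elements isomorphically onto admissible elements. It is \textbf{complete} if each prolongation $p^k\colon N^k\to M^k$ is a submersion at some point. A \textbf{superposition formula} of type $(n_1,\dots,n_r)$ is a morphism from a direct sum of regular systems of dimensions $n_1,\dots,n_r$.
\end{Definition}

In the analytic category, a formula which produces every local solution is complete, by the theorems of Cartan--K\"ahler and Sard. The inclusion $p^*\I\subset\J$, which is the defining property in \cite{AFV}, holds for any morphism once $\J$ is prolonged. Two systems are \textbf{absolutely equivalent} near given infinite jets if there are local morphisms, from a prolongation of each system to the other, which induce mutually inverse maps of infinite jets. A \textbf{first integral} is a nonconstant local function on some $M^k$ which is constant on each solution.

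Our main result is the following.

\begin{Theorem}\label{main}
Let $\I$ be a real analytic regular system of dimension $n=n_1+\dots+n_r$ without first integrals. The following are equivalent.
\begin{itemize}
\item[\lab{i}] $\I$ has a complete superposition formula of type $(n_1,\dots,n_r)$.
\item[\lab{ii}] There is a complete morphism to $\I$ from a decomposable system of this type with enough invariants.
\item[\lab{iii}] Near some point of $M^\infty$, $\I$ is absolutely equivalent to a Darboux integrable system of this type.
\item[\lab{iv}] Near some point of $M^\infty$, $\I$ is absolutely equivalent to a quotient $(\W_1+\dots+\W_r)/G$. Here $\W_i$ is regular of dimension $n_i$, and $G$ is a local Lie group of symmetries of each $\W_i$ whose diagonal action is free and transverse.
\end{itemize}
Given $p$ as in \lab{i} or \lab{ii}, statements \lab{iii} and \lab{iv} hold at the images of a dense set of infinite jets. The formula in \lab{iv} produces every nearby solution.
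\end{Theorem}

Transverse means that no nonzero vector tangent to an orbit is annihilated by the 1-forms of the sum. The absence of first integrals is necessary for \lab{iii}. Absolute equivalence cannot be replaced by prolongation (Example \ref{ex2}).

The passage to \lab{iv} rests on the next theorem, which holds in the smooth category and contains the main theorem of \cite{AFV}.

\begin{Theorem}\label{quot}
Let $\I$ be Darboux integrable, with any number $r$ of characteristic distributions, and let $x_0\in M$. Let $M_i$ be the local leaf through $x_0$ of the distribution generated by $H_i$, and let $\W_i$ be the restriction of $\I$ to $M_i$. There are a local Lie group $G$ of symmetries of each $\W_i$ and a submersion $\Sigma$ from $M_1\times\dots\times M_r$ onto a neighborhood of $x_0$ with the following properties.
\begin{itemize}
\item[\lab{i}] The diagonal action of $G$ is free and transverse, $\Sigma$ is its quotient map, and $\I=(\W_1+\dots+\W_r)/G$. If $r=2$, then $G$ acts freely on each factor.
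\item[\lab{ii}] Every integral manifold of $\I$ near $x_0$ whose tangent spaces are sums of subspaces of the $H_i$ is locally the image of a product of integral manifolds of the $\W_i$.
\item[\lab{iii}] Let $\Sigma'\colon M_1'\times\dots\times M_r'\to M$ send a point $m'$ to $x_0$ and, for each $i$, send a bracket generating distribution on $M_i'$ into $H_i$. Then $\Sigma'=\Sigma\circ(\psi_1\times\dots\times\psi_r)$ near $m'$, for some maps $\psi_i\colon M_i'\to M_i$.
\end{itemize}
\end{Theorem}

For a system which is already decomposable, ordinary prolongation suffices and can be counted.

\begin{Theorem}\label{bound}
Let $\I$ be an analytic regular decomposable system without first integrals, such that $\I^{(1)}$ has no Cauchy characteristics. Let $p\colon N\to M$ be a complete morphism from a decomposable system $\J$ of the same type, with $p_*E_i\subset H_i$ for every admissible element of $\J$. Put $q=\dim N-\dim M$. Suppose that either
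\begin{itemize}
\item[\lab{a}] $p$ is a superposition formula, or
\item[\lab{b}] $\J$ has enough invariants and is an integrable extension of $\I$.
\end{itemize}
Then $\I^{(k)}$, with $k=\max(q,1)$, is Darboux integrable on a dense open set. This value of $k$ is optimal for every $q\ge1$. For type $(1,1)$, the condition $p_*E_i\subset H_i$ is automatic up to the order of the indices.
\end{Theorem}

\begin{Corollary}\label{back}
Let $\J$ be a B\"acklund transformation between analytic regular systems $\I'$ and $\I$, that is, an integrable extension of both. Suppose that $\I'$ is Darboux integrable, of some type, and that $\I$ has no first integrals. Then $\I$ has all the properties in Theorem \ref{main}.

Suppose also that $\I$ is as in Theorem \ref{bound} and that the transformation matches the characteristic distributions, which is automatic for type $(1,1)$. If the fibres over $\I$ have dimension $q\ge1$, then $\I^{(q)}$ is Darboux integrable on a dense open set.
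\end{Corollary}

To our knowledge, earlier converse results are of two kinds. Those of the first kind assume that the system is given as a group quotient; see \cite[\S3]{AFV}, \cite{AF} and, for elliptic systems, \cite{FI}. Those of the second kind concern scalar equations in the plane. The theorem of Darboux and Goursat (\cite[\S181]{Go}, restated in \cite{CI}) treats a second order equation whose general solution is expressed through two arbitrary functions and a Frobenius system. It gives Darboux integrability after finitely many prolongations. Clelland and Ivey \cite{CI} showed that one prolongation suffices for a hyperbolic Monge--Amp\`ere equation linked to the wave equation by a normal B\"acklund transformation with one-dimensional fibres. This corresponds to $q=1$ in Corollary \ref{back}. Startsev \cite{St} treats particular families of transformations of scalar equations. For general systems, Anderson and Fels \cite{AF} proved that Darboux integrability ascends to integrable extensions; Theorem \ref{bound} provides the descent.

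The commuting frames in our proof of Theorem \ref{quot} go back, for $r=2$, to Vessiot and to the tangential symmetries of Vassiliou and Eendebak; see \cite{Ee} and \cite[\S4]{AFV}. Quotient constructions with more than two characteristic distributions appear in \cite{Va}. A remark in \cite[\S5.3]{AFV} admits non-Pfaffian singular systems under a condition on their coefficients, and Lemma \ref{frames} shows that no such condition is needed.

All our results are local. Theorems \ref{main} and \ref{bound} are proved for analytic systems at generic jets, and we make no claim about singular jets or the smooth case.

Section 2 collects the facts about prolongations which we need, and Section 3 proves Theorem \ref{quot}. In Section 4 we extract invariants from an arbitrary complete morphism. Section 5 contains the proofs of Theorems \ref{main} and \ref{bound}, and Section 6 gives examples.

\section{Preliminaries}

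\subsection{Regular systems}

Let $M^0=M$. For $k\ge2$, let $M^k$ be the set of $k$-jets of $n$-dimensional submanifolds whose tangent planes lie in $M^1$ to order $k-1$. The first condition for regularity is
\begin{itemize}
\item[\lab{R1}] each $M^{k+1}\to M^k$ is a surjective submersion of manifolds.
\end{itemize}
The tangent space $g^k$ to a fibre of $M^k\to M^{k-1}$ is then a subspace of $S^kE^*\otimes TM/E$, where $E$ is the underlying admissible element. For $k\ge1$, $M^{k+1}$ is an affine bundle over $M^k$, modelled on
\[
g^{k+1}=\{\,\sigma\mid e\hook\sigma\in g^k\text{ for all }e\in E\,\}.
\]
A point of $M^{k+1}$ determines a lift of $E$ to $TM^k$. Translating the point by $\sigma$ changes the lift of $e$ by $e\hook\sigma$. The second condition is
\begin{itemize}
\item[\lab{R2}] for $k\ge1$, the contractions $e\hook\sigma$, with $e\in E$ and $\sigma\in g^{k+1}$, span $g^k$.
\end{itemize}
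Involutive systems satisfy both conditions \cite[Ch.~IV, VI]{BCG}. The system $\I^{(k)}$ is the contact system on $M^k$. It has no Cauchy characteristics for $k=1$ exactly when $e\hook g^1\neq0$ for every nonzero $e\in E$. By \lab{R2}, we then have $e\hook g^k\ne0$ for all $k\ge 1$.

The lifts of $E$ form a rank $n$ distribution $\E$ on $M^\infty$. Its sections are the \textbf{total} vector fields, and the 1-forms which annihilate it are the \textbf{contact} forms. Functions $t^1,\dots,t^n$ whose differentials are independent on $\E$ are called independent variables. The dual total vector fields $\partial_b$ commute.

A 1-form has \textbf{order} $k$ if it is a combination, with arbitrary coefficients, of differentials of functions on $M^k$. For $k\ge1$ its \textbf{symbol} is its restriction to $g^k$, which vanishes exactly when the form has order $k-1$. If $\omega$ has order $k$ and $e=\sum\lambda^b\partial_b$, then $\Lie_e\omega$ has order $k+1$ and symbol
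\begin{equation}\label{symb}
\sigma\longmapsto\omega(e\hook\sigma).
\end{equation}
This holds when $\omega$ is a contact form, and also when $k\geq1$, the $t^b$ are functions on $M$ and the $\lambda^b$ are functions on $M^1$. We shall often use the fact that $\Lie_{fe}\omega=f\Lie_e\omega$ whenever $\omega(e)=0$.

A submersion $p\colon N\to M$ makes $\J$ an \textbf{integrable extension} of $\I$ if $\J$ is generated algebraically by $p^*\I$ and by 1-forms which restrict to a coframe on each fibre. Integral manifolds of $\I$ then lift locally, by the Frobenius theorem. If $\I$ is regular, we take the admissible elements of $\J$ to be the lifts of those of $\I$. Then $N^k=N\times_MM^k$, so $\J$ is regular and $p$ is complete.

We shall use the Cartan--Kuranishi theorem in the following form \cite{Ku}.

\begin{Theorem}\label{CK}
Let $S^m\subset J^m(\R^n,\R^\nu)$, $m\ge0$, be germs of analytic submanifolds at the truncations of an infinite jet. Suppose that $S^0\to\R^n$ and all $S^{m+1}\to S^m$ are submersions, and that $S^{m+1}$ lies in the prolongation of $S^m$. Then, for all large $m$, $S^m$ is involutive and $S^{m+1}$ is its prolongation.
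\end{Theorem}

\subsection{Prolongations of decomposable systems}

Let $\I$ be decomposable of type $(n_1,\dots,n_r)$. Then $\E=\bigoplus\E_i$, and $g^1$ is a sum of subspaces of the $E_i^*\otimes H_i/E_i$. Prolonging, we obtain
\begin{equation}\label{split}
g^k=\bigoplus_i g_i^k,\qquad g_i^k\subset S^kE_i^*\otimes H_i/E_i .
\end{equation}

\begin{Lemma}\label{prol}
For $k\ge1$, $\I^{(k)}$ is decomposable of the same type, with $H_i^k=\E_i+g_i^k$. The space $H_i^k$ is spanned by the lifts of $E_i$ determined by any open subset of a fibre of $M^{k+1}\to M^k$. If $\I$ has enough invariants, then so does $\I^{(k)}$.
\end{Lemma}

\begin{proof}
Two lifts of $e\in E_i$ differ by $e\hook\sigma\in g_i^k$, and these differences span $g_i^k$ by \lab{R2} and \eqref{split}. So $H_i^k$ is well defined and is spanned as stated. The 2-forms of $\I^{(k)}$ restrict on $\E+g^k$ to the components of
\[
(e+\sigma,\;e'+\sigma')\longmapsto e\hook\sigma'-e'\hook\sigma .
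\]
By \eqref{split}, this is a direct sum of forms on the $H_i^k$.

Finally, take as independent variables $n_i$ invariants of each kind $i$. The total derivatives of order at most $k$ of the invariants of kind $i$ are again invariants of kind $i$. By \eqref{symb}, their differentials span $(H_i^k)^*$.
\end{proof}

\subsection{Cartan systems}

Let $\J$ be an analytic regular system on $N$. We work on the inverse image in $N^\infty$ of a connected open subset of some $N^k$, which may be shrunk finitely many times in a proof. Let $\F$ be the field of quotients of analytic functions of finite order, and let $\Omega$ be the $\F$-space of 1-forms. By a vector field we mean any $\F$-linear functional on $\Omega$; it acts on $\F$ as a derivation.

A vector field $v$ is \textbf{characteristic} for a finite-dimensional subspace $V\subset\Omega$ if $v$ annihilates $V$ and $\Lie_vV\subset V$. The \textbf{Cartan system} $\widehat V$ is the annihilator of all the characteristic vector fields. Since $V$ has a basis defined on some $N^k$, the classical theory applies \cite[Ch.~II]{BCG}. Thus $\widehat V$ is finite-dimensional, contains $V$ and, after shrinking, is spanned by differentials of functions. Moreover,
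\begin{equation}\label{cartan}
\Lie_vV\subset\widehat V\qquad\text{for every vector field $v$ which annihilates $V$.}
\end{equation}
Indeed, if $\theta\in V$ and $w$ is characteristic, then $(\Lie_v\theta)(w)=d\theta(v,w)=-(\Lie_w\theta)(v)=0$.

\section{The quotient representation of a Darboux integrable system}

In this section we prove Theorem \ref{quot}. Let $K_i$ be the distribution generated under brackets by $H_i$, and $L_i$ the one generated by the $H_j$ with $j\ne i$. Let $\pi_i\colon M\to\bar M_i$ be a local submersion whose fibres are the leaves of $L_i$. Having enough invariants means that $H_i\cap L_i=0$. Hence $(\pi_1,\dots,\pi_r)_*$ is injective on $H$.

\begin{Lemma}\label{frames}
The distributions $H_i$ have local frames such that members of different frames commute. The system $\I$ is generated by its 1-forms and by pullbacks of forms on the $\bar M_i$.
\end{Lemma}

\begin{proof}
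The 2-forms in $\I$ vanish on $H_i\times H_j$ for $i\ne j$, and so $[H_i,H_j]\subset H$. Therefore $H_i+L_i$ is invariant under each $H_j$ with $j\neq i$, and hence under $L_i$. It follows that $H_i$ projects to a distribution on $\bar M_i$. Lift a frame of this distribution to a frame of $H_i$. A bracket of members of different frames lies in $H$ and is annihilated by every $\pi_{l*}$, so it is zero.

Let $B_i$ be the bundle of forms in $\I$ which are semi-basic for $\pi_i$. Since $H_i\cap L_i=0$, every form on $H_i$ extends to a semi-basic form. So the $B_i$ and the 1-forms generate $\I$. Note also that a semi-basic form belongs to $\I$ exactly when its restriction to $H_i$ lies in $\I|_{H_i}$.

Let $\omega$ be a section of $B_i$ and $X$ a section of $H_j$, with $j\ne i$. Then $\Lie_X\omega=X\hook d\omega$ is semi-basic. Write $d\omega|_H$ in terms of the generators in Definition \ref{dec}. Those in $\Lambda(H_l^*)$ with $l\ne i$ have degree at least two, so they contribute nothing to $(X\hook d\omega)|_{H_i}$. This restriction therefore lies in $\I|_{H_i}$, and $\Lie_X\omega$ is a section of $B_i$. Thus $B_i$ is invariant under $L_i$, and it is spanned by forms pulled back from $\bar M_i$.
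\end{proof}

Let $\mathfrak h_i$ be the real Lie algebra of vector fields generated by the frame of $H_i$. These algebras commute with one another, and $\mathfrak h_i$ spans $K_i$ at each point. Hence $L_i=\sum_{j\ne i}K_j$ and $TM=\sum_iK_i$.

Choose elements of $\mathfrak h_i$ which form a basis of $K_i$ at $x_0$, and let $\varphi_i(s_i)$ be the composition of their flows for the times $s_i$. Then $s_i\mapsto\varphi_i(s_i)x_0$ is a chart on $M_i$. Define
\begin{equation}
\Sigma\bigl(\varphi_1(s_1)x_0,\dots,\varphi_r(s_r)x_0\bigr)=\varphi_1(s_1)\cdots\varphi_r(s_r)\,x_0 .
\end{equation}
The maps $\varphi_j$ with $j\ne i$ commute with $\varphi_i$, and they preserve $\pi_i$ and each element of $\mathfrak h_i$. Consequently:
\begin{itemize}
\item[\lab{a}] $\pi_i\circ\Sigma$ is the function $\pi_i$ on the $i$-th factor;
\item[\lab{b}] each $Z\in\mathfrak h_i$, regarded as a vector field on the $i$-th factor, is $\Sigma$-related to $Z$.
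\end{itemize}
In particular, $\Sigma$ is a submersion which maps $\bigoplus H_i$ isomorphically onto $H$.

\begin{Lemma}\label{group}
Let $\mathfrak g$ be the Lie algebra of germs of vector fields on $\prod M_i$ which are tangent to the fibres of $\Sigma$ and commute with all the $\mathfrak h_i$. Evaluation at any nearby point is an isomorphism from $\mathfrak g$ onto $\ker\Sigma_*$. Each element of $\mathfrak g$ is a sum $V_1+\dots+V_r$, where $V_i$ is a vector field on $M_i$ which lies in $L_i$.
\end{Lemma}

\begin{proof}
The flows of the $\mathfrak h_i$ are locally transitive on the product. They preserve each element of $\mathfrak g$ and, by \lab{b}, they preserve $\ker\Sigma_*$. So evaluation is injective, and it suffices to prove surjectivity at $(x_0,\dots,x_0)$.

At this point $\ker\Sigma_*$ consists of the $(v_1,\dots,v_r)$ with $v_i\in K_i$ and $\sum v_i=0$. Choose $Z_j\in\mathfrak h_j$ with $Z_j(x_0)=v_j$, and put $V_i=-\sum_{j\ne i}Z_j$. This field lies in $L_i$, commutes with $\mathfrak h_i$ and has the value $v_i\in K_i$ at $x_0$. It is therefore tangent to $M_i$. On the product, $\sum V_i$ commutes with all the $\mathfrak h_i$ and lies in $\ker\Sigma_*$ at one point, hence at every point.
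\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
Let $G$ be the local group generated by $\mathfrak g$. By Lemma \ref{group}, it acts freely and diagonally, and its orbits are the fibres of $\Sigma$.

Since $\pi_j$ is constant on $M_i$ for $j\ne i$, we have $H\cap TM_i=H_i$. By Lemma \ref{frames}, $\W_i$ is generated by the annihilator of $H_i$ and by forms pulled back from $\bar M_i$. The field $V_i$ preserves $H_i$ and $\pi_i$, so it is a symmetry of $\W_i$. The action is transverse because $H_i\cap L_i=0$. As $V_i$ commutes with $\mathfrak h_i$, it vanishes identically if it vanishes at one point. When $r=2$ the relation $v_1+v_2=0$ then shows that the action is free on each factor.

By Lemma \ref{frames} and \lab{a}, the isomorphism $\Sigma_*\colon\bigoplus H_i\to H$ identifies the restriction of $\sum\W_i$ with that of $\I$. Thus a form belongs to $\I$ exactly when its pullback belongs to $\sum\W_i$. This proves \lab{i}, and shows that $\sum\W_i$ is an integrable extension of $\I$.

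An integral manifold as in \lab{ii} therefore lifts locally to the product. The tangent spaces of the lift are sums of subspaces of the $TM_i$. So its projections to the factors have constant rank, and it is open in the product of their images. These images are integral manifolds of the $\W_i$.

For \lab{iii}, let $\psi_i$ be the restriction of $\Sigma'$ to the $i$-th factor through $m'$. Because the given distributions are bracket generating, $\psi_i$ takes values in $M_i$, and $\pi_i\circ\Sigma'$ depends only on the $i$-th factor. So $\Sigma'$ and $\Sigma\circ\prod\psi_i$ have the same composition with each $\pi_i$. Both send the $i$-th distribution into $H_i$. A curve tangent to $H_i$ is determined by its initial point and its projection to $\bar M_i$. Hence the two maps agree at every point which can be reached from $m'$ along the given distributions. By Chow's theorem these points fill a neighborhood of $m'$.
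\end{proof}

\section{The invariants of a superposition formula}

Throughout this section, $\J$ is a decomposable system on $N$ of type $(n_1,\dots,n_r)$ with enough invariants, $p\colon N\to M$ is a complete analytic morphism to a regular system $\I$, and $q=\dim N-\dim M$. No decomposition of $\I$ is assumed. We use the conventions of Section 2.3.

By completeness and analyticity, each $p^k$ is a submersion on a dense open set. So we may identify functions and forms on $M^\infty$ with their pullbacks. Let $T^k\subset\Omega$ be the $\F$-span of the 1-forms on $M^k$, and let $P^k$ be the space of contact forms in $T^k$. Put $T=\bigcup T^k$ and $P=\bigcup P^k$. Symbols of forms in $T^k$ are taken with respect to $\I$, and \eqref{symb} remains valid for them. The space $P$ is invariant under all total vector fields, and it is spanned by the total derivatives of $P^0$.

\subsection{An elimination lemma}

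Let $A_i$ be a finite set of invariants of $\J$ of kind $i$ whose differentials span $H_i^*$. Choose among them $x_i^1,\dots,x_i^{n_i}$ with differentials independent on $E_i$. The $x_i^\alpha$ are independent variables, and the dual total vector fields $D_{i\alpha}$ span $\E_i$. We write $D_i$ for any one of these and $D_i^\alpha$ for a monomial in them. They act on forms by Lie differentiation.

Let $C^0$ be the space of contact forms of order $0$ for $\J$. For a total derivative $a$ of an element of $A_i$, put
\[
\theta_a=da-\sum_\alpha(D_{i\alpha}a)\,dx_i^\alpha .
\]
Then $D_i\theta_a=\theta_{D_ia}$, and $D_j\theta_a=0$ for $j\ne i$. Let $C_i$ be the span of all the $\theta_a$, and let $C_i^0$ be the span of those with $a\in A_i$. Finally, let $P_i^k\subset P^k$ be the span of the $D_i^\alpha\theta$ with $\theta\in P^0$ and $|\alpha|\le k$.

\begin{Lemma}\label{elim}
We have $D_iC^0\subset C^0+C_i$. The inclusion
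\begin{equation}\label{incl}
P_i^k\subset P_i^{k-1}+(P^k\cap C_i)
\end{equation}
holds for all $k\ge q+1$. It holds for all $k\ge\max(q,1)$ if it holds for $k=1$, or if $C_i^0\not\subset P^0$.
\end{Lemma}

\begin{proof}
The forms in $C_i^0$ span $(H_i/E_i)^*$. Given $\theta\in C^0$, choose $\beta\in C_i^0$ which agrees with $\theta$ on $H_i$. By \eqref{symb} and \eqref{split}, applied to $\J$, the symbol of $D_i(\theta-\beta)$ vanishes. This proves the first assertion.

It follows that the spaces $R^k=(P_i^k+C_i)/C_i$ form an increasing chain in $(C^0+C_i)/C_i$. We have $R^{k+1}=R^k+\sum_\alpha D_{i\alpha}R^k$, so the chain is constant as soon as two consecutive terms agree. Since $\dim C^0/P^0=q$, the codimension of $R^0$ is at most $q$, and it equals $q$ only if $C^0\cap C_i\subset P^0$. The lemma follows, because \eqref{incl} says that $R^k=R^{k-1}$.
\end{proof}

\begin{Lemma}\label{codim}
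Let $F_i=P^{q+1}\cap C_i$, and let $F$ be the span of the $F_i$ and all their total derivatives. Then $P=P^{rq}+F$.
\end{Lemma}

\begin{proof}
The space $P$ is spanned by the forms $D_1^{\alpha_1}\cdots D_r^{\alpha_r}\theta$ with $\theta\in P^0$. If $|\alpha_i|>q$ for some $i$, move $q+1$ of the factors $D_i$ to the right and apply \eqref{incl}. Modulo $F$, this expresses the form through forms of the same kind with fewer derivatives. Induction completes the proof.
\end{proof}

\subsection{Descent of the invariants}

Call a finite-dimensional subspace of $\Omega$ \textbf{$i$-closed} if every $D_j$ with $j\neq i$ is characteristic for it. Sums of $i$-closed spaces are $i$-closed, so their union $Q_i$ is a subspace, and it contains $C_i$. If $V$ is $i$-closed, then $\widehat V$ is spanned by differentials of functions annihilated by the $D_j$, $j\ne i$, and so $\widehat V$ is also $i$-closed. By \eqref{cartan},
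\begin{equation}\label{closed}
\Lie_vV\subset Q_i\qquad\text{if $V$ is $i$-closed and $v$ annihilates $V$.}
\end{equation}

We must show that the forms in $P\cap Q_i$ come from functions on $M^\infty$. The difficulty is that the splitting of $\E$ may vary along the fibres of $p$, so that the $D_j$ need not descend to $M^\infty$. The next lemma deals with this. It is an algebraic version of the fact that an orbit of a family of vector fields is filled out locally by finitely many flows \cite{Su}; compare the Segre sets of \cite{BER}.

\begin{Lemma}\label{prime}
Let $\Delta$ be a set of derivations of $\F$, and let $t^1,\dots,t^n\in\F$. Let $\delta\in\Delta$ act on the polynomial ring $\F[\xi_1,\dots,\xi_n]$ by
\[
\delta*f=\delta f+\Bigl(\sum_b\delta(t^b)\,\xi_b\Bigr)f,
\]
where $\delta f$ is obtained by differentiating the coefficients. For a word $w=(\delta_1,\dots,\delta_m)$ in $\Delta$, let $U_w$ be the $\F$-span of all the polynomials $(\delta_1*)^{k_1}\cdots(\delta_m*)^{k_m}1$. Then there is a word $w$ such that $\delta*U_w\subset U_w$ for every $\delta\in\Delta$.
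\end{Lemma}

\begin{proof}
The operator $\delta*$ is the derivation $\delta$ conjugated by the formal exponential $e^{t\cdot\xi}$, and the formal flow of a derivation is a ring homomorphism. Hence
\[
e^{s_1\delta_1*}\cdots e^{s_m\delta_m*}\,1=e^{\gamma(s)\cdot\xi},
\qquad
\gamma^b(s)=e^{s_1\delta_1}\cdots e^{s_m\delta_m}t^b-t^b\in\F[[s_1,\dots,s_m]].
\]
The coefficients of this series in $s$ span $U_w$. Identify the dual space of $\F[\xi]$ with $\F[[\tau_1,\dots,\tau_n]]$ by $\langle\xi^\alpha,\tau^\beta\rangle=\alpha!\,\delta_{\alpha\beta}$. Since $\gamma(0)=0$, we have $\langle e^{\gamma\cdot\xi},h\rangle=h(\gamma(s))$. Thus $U_w^\perp$ is the kernel of the homomorphism $h\mapsto h(\gamma(s))$ into the domain $\F[[s]]$, and it is a prime ideal.

The ring $\F[[\tau]]$ has Krull dimension $n$, so we may choose $w$ for which $U_w^\perp$ is minimal among these ideals. For any $\delta\in\Delta$, the longer word $\delta w$ satisfies $U_{\delta w}\supset U_w+\delta*U_w$. By minimality $U_{\delta w}^\perp=U_w^\perp$, and so $U_{\delta w}=U_w$.
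\end{proof}

\begin{Lemma}\label{descent}
After shrinking, each form in $P\cap Q_i$ lies in the span of the differentials of finitely many functions on some $M^l$ whose pullbacks are annihilated by all $D_j$ with $j\ne i$.
\end{Lemma}

\begin{proof}
Put $B=P\cap Q_i$. Let $\mathcal Z$ be the set of vector fields which annihilate $T$, and let $\Delta$ consist of $\mathcal Z$ and the $D_j$ with $j\neq i$. For $Z\in\mathcal Z$, the operator $\Lie_Z$ annihilates every form pulled back from $M^\infty$, so it preserves each $P^k$.

A form in $B$ lies in an $i$-closed space $V$. The space $V\cap P$ is also $i$-closed, and $Z$ annihilates it. By \eqref{closed}, $\Lie_Z$ therefore preserves $B\cap P^k$. Consequently, for each single $\delta\in\Delta$, every finite-dimensional subspace of $B$ lies in a finite-dimensional $\Lie_\delta$-invariant subspace of $B$.

Take a basis of $B\cap P^k$ in reduced echelon form with respect to a basis of $P^k$ pulled back from $M^\infty$. It suffices to prove the lemma for a member $\theta$ of this basis. The form $\Lie_Z\theta$ lies in $B\cap P^k$ and has zero pivot coefficients, so $\Lie_Z\theta=0$ for all $Z\in\mathcal Z$.

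Let $t^b$ be independent variables on $M$, with dual total vector fields $\partial_b$. Since $[Z,\partial_b]\in\mathcal Z$, induction gives $\Lie_Z\partial^\alpha\theta=0$ for all $\alpha$. Also $Z(t^b)=0$, while $D_j=\sum D_j(t^b)\partial_b$. Write $f(\partial)\theta=\sum f_\alpha\,\partial^\alpha\theta$ for $f=\sum f_\alpha\xi^\alpha$. These facts give
\[
\Lie_\delta\bigl(f(\partial)\theta\bigr)=(\delta*f)(\partial)\theta\qquad\text{for all }\delta\in\Delta .
\]
Choose $w$ as in Lemma \ref{prime}, and let $V=\{\,f(\partial)\theta\mid f\in U_w\,\}$. This space is obtained from $\theta$ by closing successively under the finitely many letters of $w$. It is therefore a finite-dimensional subspace of $B$ which contains $\theta$. By the choice of $w$, every element of $\Delta$ is characteristic for $V$.

Hence $\widehat V$ is annihilated by $\mathcal Z$, which means that $\widehat V\subset T^l$ for some $l$. It is also annihilated by the $D_j$ with $j\neq i$. Functions whose differentials span $\widehat V$ are then locally constant on the fibres over $M^l$, and they are the required functions.
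\end{proof}

\section{The converse to the method of Darboux}

\subsection{The proof of Theorem \ref{main}}

Clearly \lab{i} implies \lab{ii}. An absolute equivalence is complete, so \lab{iii} implies \lab{ii} by Lemma \ref{prol}. The quotient map in \lab{iv} is an integrable extension \cite[Theorem A]{AF}. Composing its prolongation with the equivalence gives a complete superposition formula which produces every nearby solution. Thus \lab{iv} implies \lab{i}.

It remains to deduce \lab{iii} and \lab{iv} from \lab{ii}. We keep the notation of Section 4 and start from an arbitrary open subset of $N^\infty$. Apply Lemma \ref{descent} to a basis of each $F_i$, and let $A_i'$ be the resulting finite set of functions on an open subset of $M^\infty$.

\smallskip\noindent\textbf{Step 1. Independent variables.}
Let $\mathcal A_i$ be the field of meromorphic functions on this open set whose pullbacks are annihilated by the $D_j$, $j\ne i$. Choose a maximal family in $\mathcal A_i$ with differentials independent on $\E$. After pullback, these differentials restrict to elements of $\E_i^*$. So the family has at most $n_i$ members, and the $r$ families together are independent on $\E$. By adjoining suitable functions $t^b$, enlarge the $i$-th family to $y_i^1,\dots,y_i^{n_i}$, so that the $y_i^\alpha$ are independent variables. Let $\partial_{i\alpha}$ be the dual total vector fields on $M^\infty$.

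If $a\in\mathcal A_i$, then $da=\sum c_\alpha\,dy_i^\alpha$ on $\E$, where the sum runs over the original family. The $c_\alpha$ are found by Cramer's rule from
\[
D_{i\beta}a=\sum_\alpha c_\alpha D_{i\beta}y_i^\alpha .
\]
The $D_j$ commute with the $D_i$, so $c_\alpha\in\mathcal A_i$. Thus $\partial_{i\alpha}a\in\mathcal A_i$, and $\partial_{j\beta}a=0$ for $j\ne i$. Adjoin the $y_i^\alpha$ to $A_i'$. Then all total derivatives $\partial_i^\alpha a$ with $a\in A_i'$ are annihilated by the $\partial_j$, $j\ne i$.

\smallskip\noindent\textbf{Step 2. Coordinates.}
Over the field of meromorphic functions on $M^\infty$, let $\Lambda_i^m$ be the span of the $d(\partial_i^\alpha a)$ with $a\in A_i'$ and $|\alpha|\le m$. Put $\Lambda_i=\bigcup_m\Lambda_i^m$ and $\Lambda=\sum\Lambda_i$. The contact forms in the $\F$-span of $\Lambda$ include the $F_i$ and are preserved by total differentiation. By Lemma \ref{codim}, $T=T^{rq}+\F\Lambda$. Dimensions are unchanged by extension of scalars, so $\Lambda$ has finite codimension in the space of all 1-forms on $M^\infty$.

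The sum $\sum\Lambda_i$ is direct. Indeed, let $\omega\in\Lambda_i\cap\sum_{j\ne i}\Lambda_j^m$. Then $\omega$ is a contact form. Its $\partial_i$-derivatives stay in this finite-dimensional intersection, which lies in some $\Lambda_i^{m'}$. The latter space is invariant under the $\partial_j$, $j\neq i$. So the total derivatives of $\omega$ span a finite-dimensional space for which all total vector fields are characteristic. Its Cartan system is spanned by differentials of first integrals. There are none, so $\omega=0$.

Choose functions $z^1,\dots,z^s$ whose differentials form a basis modulo $\Lambda$. Choose a point $\eta\in M^\infty$ at which every finite family of the $z^\mu$, the $\partial_i^\alpha a$ and the coordinates of $M^\infty$ has its generic rank. This excludes countably many proper analytic subsets. By completeness and Baire's theorem, we can take $\eta$ in the image of our open subset of $N^\infty$.

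Regard the $y_i^\alpha$ as independent variables and the other members of $A_i'$ as dependent variables. The functions $\partial_i^\alpha a$ with $|\alpha|\le m$ map a neighborhood of $\eta$ submersively onto a submanifold $S_i^m$ of a jet space. Every relation among them can be totally differentiated, so the $S_i^m$ satisfy the hypotheses of Theorem \ref{CK}. For each $m$, the map
\begin{equation}\label{phi}
\phi_m\colon M^\infty\to\R^s\times S_1^m\times\dots\times S_r^m,
\end{equation}
whose first component is $z$, is a submersion at $\eta$. Near $\eta$, each coordinate of $M^\infty$ factors through some $\phi_m$.

\smallskip\noindent\textbf{Step 3. The Darboux integrable system.}
Take $m$ so large that the conclusion of Theorem \ref{CK} holds for each $i$, and that the coordinates of $M$ and the functions $f_b^\mu=\partial_bz^\mu$ factor through $\phi_{m-1}$. Here $b$ runs over the pairs $(i,\alpha)$. Let $\mathcal S_i$ be the contact system on $S_i^m$, which is regular of dimension $n_i$. On the target $M'$ of \eqref{phi}, let $\I'$ be generated by the $\mathcal S_i$ and the forms
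\[
\zeta^\mu=dz^\mu-\sum_bf_b^\mu\,dy^b .
\]
Modulo the 1-forms of $\I'$ we have $df_b^\mu\equiv\sum_c(\partial_cf_b^\mu)\,dy^c$. The identity $\partial_cf_b^\mu=\partial_bf_c^\mu$ holds on $M^\infty$, and hence on $M'$. Therefore $d\zeta^\mu\equiv0$, and $\I'$ is an integrable extension of $\mathcal S_1+\dots+\mathcal S_r$. In particular, $\I'$ is regular and decomposable of type $(n_1,\dots,n_r)$, and it has enough invariants. Its $k$-th prolongation is defined on the target of $\phi_{m+k}$.

The map $\phi=\phi_m$ is a morphism from a prolongation of $\I$ to $\I'$, and its prolongations are the $\phi_{m+k}$. Let $\psi\colon M'\to M$ express the coordinates of $M$ as functions on $M'$. Since $\phi$ intertwines the total derivatives, $\psi^k\circ\phi_{m+k}$ is the projection onto $M^k$. All the $\phi_{m+k}$ are submersions at $\eta$. It follows that $\psi$ is a morphism near $\phi(\eta)$ and that $\phi$ and $\psi$ induce mutually inverse maps of infinite jets.

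Thus $\I'$ is absolutely equivalent to $\I$, and so it has no first integrals. Off a proper analytic subset, its distribution $H$ is then bracket generating and the constant rank conditions hold. After moving $\eta$ slightly, we obtain \lab{iii}.

Now apply Theorem \ref{quot} to $\I'$. The distribution $H$ is bracket generating and $H_i$ projects isomorphically onto the annihilator of the 1-forms of $\mathcal S_i$. Hence $M_i\to S_i^m$ is a submersion which makes $\W_i$ an integrable extension of $\mathcal S_i$. So $\W_i$ is regular of dimension $n_i$. Both $G$ and $\Sigma$ commute with the projections to the $S_i^m$, so they respect the admissible elements. This proves \lab{iv}. Since the initial open subset of $N^\infty$ was arbitrary, the density statement follows. \qed

\subsection{The number of prolongations}

We now prove Theorem \ref{bound}. The morphism $p$ carries each $\E_j$ to the corresponding distribution on $M^\infty$, which has a frame with coefficients on $M^1$. In this subsection $g_j^k$ and $H_j^k$ refer to $\I$.

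\begin{Lemma}\label{torsion}
Let $V\subset T$ be a finite-dimensional space for which the vector fields in $\E_j$ are characteristic, and let $k\ge1$. Then the symbol of each form in $V\cap T^k$ vanishes on $g_j^k$, and $V\cap T^k$ is invariant under $\E_j$.
\end{Lemma}

\begin{proof}
Suppose that the symbol of $\omega\in V\cap T^k$ is nonzero on $g_j^k$. By \lab{R2}, \eqref{symb} and \eqref{split}, there is a member $e$ of the frame of $\E_j$ such that the symbol of $\Lie_e\omega$ is nonzero on $g_j^{k+1}$. Iterating, we find forms of arbitrarily high order in $V$, which is impossible. The second assertion follows from \eqref{symb}, since $e\hook g^{k+1}\subset g_j^k$ for $e\in\E_j$.
\end{proof}

\begin{Lemma}\label{sharp}
In either case of Theorem \ref{bound}, the inclusion \eqref{incl} holds for $k=\max(q,1)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{elim}, we may assume that $C_i^0\subset P^0$, and it suffices to show that $D_i\theta\in P^0+C_i$ for every $\theta\in P^0$.

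In case \lab{a}, take for $A_j$ a system of coordinates on the $j$-th factor, so that $C^0=\bigoplus C_j^0$. Write $\theta=\beta+\theta'$, with $\beta\in C_i^0$ and $\theta'\in\bigoplus_{j\ne i}C_j^0$. Then $\theta'\in P^0$. The vector fields in $\E_i$ are characteristic for $V=P\cap\bigoplus_{j\ne i}C_j^0$. By Lemma \ref{torsion}, the symbol of $D_i\theta'\in V\cap T^1$ vanishes on $g_i^1$. By \eqref{symb} it vanishes on the other $g_j^1$. Hence $D_i\theta'\in P^0$.

In case \lab{b}, we have $N^k=N\times_MM^k$, and so $P\cap C^0=P^0$. Also $C_i\subset P$, because $C_i$ is spanned by the total derivatives of $C_i^0$. By Lemma \ref{elim}, $D_i\theta=\theta'+\beta$ with $\theta'\in C^0$ and $\beta\in C_i$. Then $\theta'\in P\cap C^0=P^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Put $k=\max(q,1)$ and $V=Q_i\cap T^k$. The intersection of an $i$-closed space with $T$ is $i$-closed, so Lemma \ref{torsion} shows that $V$ is $i$-closed.

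If a vector field $v$ annihilates $T^k$, then $\Lie_v$ preserves $T^k$, and $\Lie_vV\subset V$ by \eqref{closed}. So every such $v$ is characteristic for $V$, and $\widehat V\subset T^k$. Since $\widehat V$ is $i$-closed, it equals $V$. Thus $V$ is spanned by differentials of functions on an open subset of $M^k$ which are annihilated by the $\E_j$, $j\ne i$. By Lemma \ref{prol}, these functions are invariants of $\I^{(k)}$ of kind $i$.

We claim that their differentials span $(H_i^k)^*$ at a generic point. By \eqref{symb} and \eqref{split}, the symbols of the forms in $P_i^k$ span $(g_i^k)^*$. By Lemma \ref{sharp}, the same is true of the contact forms in $P^k\cap C_i\subset V$. Hence a vector in $H_i^k$ which is annihilated by the invariants is the lift of some $e\in E_i$. This holds for the lifts determined by all points in an open subset of the fibre of $M^{k+1}\to M^k$. The lift of $e$ is therefore independent of the point, that is, $e\hook g^{k+1}=0$. As $\I^{(1)}$ has no Cauchy characteristics, $e=0$, and the claim follows.

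So $\I^{(k)}$ has enough invariants on a nonempty open set. The condition $H_i\cap L_i=0$ is a rank condition on analytic data, so it holds on a dense open subset of the connected manifold $M^k$. There are no first integrals, and hence $\I^{(k)}$ is Darboux integrable on a dense open set. Optimality is shown in Example \ref{ex1}.

Finally, suppose that the type is $(1,1)$, and do not assume that $p_*E_i\subset H_i$. By \eqref{incl}, for $\theta\in P^0$ the form $D_1^{q+1}\theta$ agrees, up to lower order, with a form in $P\cap C_1$. All $D_2$-derivatives of the latter lie in a finite-dimensional subspace of $P$. So the symbol of $D_2^mD_1^{q+1}\theta$ vanishes for large $m$. Each $g_j^l$ is nonzero and consists of tensors $\xi_j^l\otimes u$, where $\xi_j\in E^*$ annihilates $E_{3-j}$. By \eqref{symb}, $\xi_j(D_1)\,\xi_j(D_2)=0$ for $j=1,2$. Thus $D_1$ and $D_2$ span the two characteristic lines of $\I$, in some order.
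\end{proof}

\begin{proof}[Proof of Corollary \ref{back}]
The characteristic distributions and the invariants of $\I'$ lift to $\J$, as in \cite[Theorem B]{AF}. So $\J$ is decomposable with enough invariants, and its projection to $\I$ is complete. Apply Theorem \ref{main}\,\lab{ii} and Theorem \ref{bound}\,\lab{b}.
\end{proof}

\section{Examples}

\begin{Example}\label{ex1}
We show that Theorem \ref{bound} is sharp. For $q\ge1$, consider
\begin{equation}\label{sys}
u_y=(x-y)^{q-1}v,\qquad v_x=0 .
\end{equation}
On $\R^4$ these equations are encoded by the 2-forms $\bigl(du-(x-y)^{q-1}v\,dy\bigr)\wedge dx$ and $dv\wedge dy$. The system is involutive and decomposable of type $(1,1)$. It has no first integrals, and its first prolongation has no Cauchy characteristics. The general solution is
\[
u=f(x)-\sum_{a=0}^{q-1}g^{(a)}(y)\,\frac{(x-y)^a}{a!},\qquad v=-\frac{g^{(q)}(y)}{(q-1)!}.
\]
This is a superposition formula on $J^0(\R,\R)\times J^q(\R,\R)$, where the first factor carries the ideal generated by $df\wedge dx$. Its fibres have dimension $q$. It is also an integrable extension, so both \lab{a} and \lab{b} hold.

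On $M^k$ use the coordinates $x$, $y$, $u_a=\partial_x^au$ and $v_a=\partial_y^av$, with $0\le a\le k$. The distribution $H_2^k$ is spanned by $\partial/\partial v_k$ and
\[
\frac{\partial}{\partial y}+v_0Z+\sum_{a<k}v_{a+1}\frac{\partial}{\partial v_a},
\qquad\text{where}\quad
Z=\sum_{a\le k}\bigl(\partial_x^a(x-y)^{q-1}\bigr)\frac{\partial}{\partial u_a}.
\]
Brackets produce all the $\partial/\partial v_a$, then $Z$, and then all the $y$-derivatives of $Z$. The $y$-derivatives of $(x-y)^{q-1}$ span the polynomials in $x$ of degree less than $q$. So for $k<q$ these brackets span all the $\partial/\partial u_a$, including $\partial/\partial u_k\in H_1^k$. Hence no prolongation of \eqref{sys} of order less than $q$ is Darboux integrable on any open set.
\end{Example}

\begin{Example}\label{ex2}
The equation $u_{xyy}=0$, with the contact system induced from $J^3(\R^2,\R)$, has the complete superposition formula
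\[
u=f(x)+y\,h(x)+g(y).
\]
Its symbol spaces $g^k$ are all three-dimensional. If it or any prolongation were decomposable of type $(1,1)$, then \eqref{split} would express one of these spaces as a sum of two subspaces, each consisting of multiples of a power of a single covector. This would give dimension at most two. So prolongation alone does not suffice in Theorem \ref{main}.

An absolutely equivalent Darboux integrable system is obtained by setting $a=u_y$, $b=u_x-yu_{xy}$, $c=u_{xy}$ and $w=u_{yy}$. It is generated by
\[
du-(b+yc)\,dx-a\,dy,\qquad da-c\,dx-w\,dy,\qquad db\wedge dx,\qquad dc\wedge dx,\qquad dw\wedge dy .
\]
The functions $x,b,c$ are invariants of the first kind, and $y,w$ are invariants of the second kind.
\end{Example}

\begin{Example}
For $r\ge3$, the group in Theorem \ref{quot} need not act freely on the factors. For the system $u_{xy}=u_{xz}=u_{yz}=0$, the factors are three copies of $J^1(\R,\R)$ and the formula is $u=f(x)+g(y)+h(z)$. The group consists of the translations of $(f,g,h)$ by constants with sum zero. It is two-dimensional, and it acts on each factor through a one-dimensional quotient.
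\end{Example}

\end{document}
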